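# Stochastic knapsack with little or no extra capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yuan gave a $(1+\varepsilon)$-approximation for adaptive stochastic knapsack that uses capacity $(1+\varepsilon)C$ and time $n^{2^{\mathrm{poly}(1/\varepsilon)}}$. We obtain the same approximation with capacity $(1+\delta)C$ in time $2^{\mathrm{poly}(1/\varepsilon,\log(1/\delta))}$ times a fixed polynomial, even when sizes and rewards are correlated. For quasi-polynomially bounded integer data we obtain a quasi-polynomial-time approximation scheme (QPTAS) that uses no extra capacity. The best previous ratio in that setting was 2. We also remove the Lipschitz assumption from Li and Yuan's expected-utility theorem, and give an exact-capacity approximation scheme for chance-constrained knapsack with arbitrary distributions.

## 1. Introduction

Item $j\in[n]$ has a random size $X_j\ge0$ and a random reward $R_j\ge0$. Different items are independent, but $X_j$ and $R_j$ may be correlated. The distributions are listed explicitly with rational data, and $N$ is the input length. A policy inserts items one at a time and sees each size after insertion. It ends when the capacity $C>0$ is exceeded, and the overflowing item earns nothing. OPT is the best expected reward of an adaptive policy with capacity $C$.

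### Previous results

*Exact capacity.* For fixed rewards, the approximation ratio went from $3+\varepsilon$ [DGV] to $8/3+\varepsilon$ [BGK] to $2+\varepsilon$ [Bh]. For correlated rewards it went from 8 [GKMR] to $2+\varepsilon$ [Ma], where the latter assumes integer sizes and takes time polynomial in $C$. See [BT] for a 2026 account. I know of no ratio below 2, even in quasi-polynomial time.

*Capacity $(1+\varepsilon)C$.* Bhalgat, Goel and Khanna [BGK] gave a $(1+\varepsilon)$-approximation. Li and Yuan [LY, Theorems 1.5 and 1.6] reduced the time to $n^{2^{\mathrm{poly}(1/\varepsilon)}}$ and allowed correlations and cancellations. Fu, Li and Xu [FLX] generalized the method, and Segev and Singla [SS] obtained efficient schemes for related probing problems. The block-policy method used in these papers enumerates decision trees with $2^{\mathrm{poly}(1/\varepsilon)}$ nodes, so it is doubly exponential.

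### New results

**Theorem 1.** For $\varepsilon,\delta\in(0,1)$, a randomized adaptive policy with expected reward at least $(1-\varepsilon)\mathrm{OPT}$ can be computed and executed within each of the following bounds.

| | Sizes | Capacity used | Time |
|---|---|---|---|
| (a) | arbitrary | $(1+\delta)C$ | $2^{\mathrm{poly}(1/\varepsilon,\ \log(1/\delta))}\,\mathrm{poly}(N)$ |
| (b) | integers | $C$ | $2^{\mathrm{poly}(1/\varepsilon,\ \log C)}\,\mathrm{poly}(N)$ |
| (c) | zero or at least $C/\Delta$ | $C$ | $N^{\mathrm{poly}(1/\varepsilon,\ \log\Delta)}$ |

Part (a) improves [LY] in three ways. The exponent of $N$ is an absolute constant, the dependence on $1/\varepsilon$ is singly exponential, and the dependence on $1/\delta$ is quasi-polynomial. Exponential dependence on a power of $1/\varepsilon$ is necessary under the randomized exponential time hypothesis (Proposition 11). Part (b) is a QPTAS when $C\le 2^{\mathrm{polylog}N}$. Part (c) is an exact-capacity PTAS for bounded $\Delta$.

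The second theorem concerns choosing a set $S$ from a family $\mathcal F$ to maximize $\mathbb E\,\mu(X(S))$. Here $X(S)=\sum_{j\in S}X_j$, and the utility $\mu:[0,\infty)\to[0,1]$ is efficiently computable.

**Theorem 2.**

(a) Suppose the $X_j$ take values in $\{0,\dots,C\}$, $\mu$ has total variation $O(1)$, and a member of $\mathcal F$ of prescribed exact integer weight can be found in pseudopolynomial time. Then additive error $\varepsilon$ is achievable in time $\mathrm{poly}(C)N^{\mathrm{poly}(1/\varepsilon)}$.

(b) If $\mathcal F$ consists of the $s$–$t$ paths of a graph and $\mu$ is nonincreasing, additive error $\varepsilon$ is achievable in time $N^{\mathrm{poly}(1/\varepsilon)}$ for arbitrary sizes.

(c) Given fixed profits, arbitrary sizes and $p\in[0,1]$, one can find in time $N^{\mathrm{poly}(1/\varepsilon)}$ a set with $\Pr[X(S)>C]\le p+\varepsilon$. Its profit is at least $1-\varepsilon$ times that of every set with overflow probability at most $p$.

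Part (a) implies the theorem for Lipschitz utilities in [LD] and [LY, Theorem 1.1], by truncating sizes and rounding them to multiples of $\varepsilon/n$. It also covers exact threshold probabilities. Part (c) was known for special distributions [De, DKW]. For general distributions, De, Khanna and White [DKW] obtained overflow probability $4\sqrt p+\varepsilon$.

**Scope.** Theorem 1 does not cover cancellations. It also leaves open whether unrestricted adaptive instances have an exact-capacity PTAS.

### Method

As in [BGK, LY], we round small sizes randomly and insert items in blocks. We add three ingredients.

1. The rounding threshold doubles as the run proceeds. Skipping a few items pays for the rounding error, and the load changes only $\mathrm{poly}(1/\varepsilon,\log C)$ times.
2. To first order, the future cost of using a small item now is an optimal-stopping value, which we call its *price*.
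3. The possible price vectors have small Gaussian width, although they arise from exponentially large trees. The argument resembles layer-by-layer bounds for neural networks [BM]. We therefore enumerate a net of prices instead of trees.

Throughout, $1/\varepsilon\ge10$ is an integer. We prove guarantees with error $O(\varepsilon)$ and then rescale $\varepsilon$. For a vector $z$, write $z(U)=\sum_{j\in U}z_j$.

## 2. A model with few jumps

A *scheduling instance* has sizes $X_j$, a capacity $C$, and efficiently computable nonincreasing functions $r_j\ge0$ that vanish on $(C,\infty)$. Inserting $j$ at load $s$ earns $r_j(s)$ and adds $X_j$ to the load. Stochastic knapsack is the case
$$r_j(s)=\mathbb E[R_j\mathbf 1\{s+X_j\le C\}].$$
We prove Theorem 1(b,c) for all scheduling instances. A larger load or fewer items cannot help, so the expected future reward after any history is at most OPT.

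Let $0<\sigma\le C$ be a lower bound on all positive sizes, and put
$$L=\lfloor\log_2(C/\sigma)\rfloor+1,\qquad K=48L/\varepsilon^3,\qquad T=KL,\qquad \tau_i=\sigma2^{\lfloor i/K\rfloor}.$$

The *rounded model* has states $x=(s,i)$ and starts at $x_0=(0,0)$. Inserting $j$ earns $r_j(x):=r_j(s)$ and produces a rounded size $Y$:

- If $X_j\ge\tau_i$, then $Y=X_j$.
- Otherwise $Y=\tau_i$ with probability $X_j/\tau_i$, and $Y=0$ with the remaining probability.

If $Y=0$, the state is unchanged. If $Y>0$, the process *jumps* to $(s+Y,i+1)$, or to a terminal dead state if $s+Y>C$.

*Phase $k$* consists of the steps with $\lfloor i/K\rfloor=k$. The threshold in phase $L-1$ exceeds $C/2$, so a run has at most $L$ phases and $T$ jumps.

We consider only states that would be reachable from $x_0$ if items could be reused. Every such live state satisfies $s\ge\sum_{u<i}\tau_u$. Let $B$ bound the number of live states with a given $i$.

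Let $V(S,x)$ be the optimal value of the rounded model at $x$ with available items $S$. Let $V^*=\max_xV([n],x)$. For fixed $S$ and $i$, the value $V(S,(s,i))$ is nonincreasing in $s$.

**Lemma 3.** We have $V([n],x_0)\ge(1-\varepsilon)^2\mathrm{OPT}$. Conversely, a rounded policy of value $v$, started at any state, yields an original policy of value at least $(1-\varepsilon)(v-\varepsilon V^*)$. In particular, $V^*\le\mathrm{OPT}/(1-\varepsilon)^2$.

*Proof.* Call the given policy the leader. We construct a follower in the other model, starting at load zero.

When the leader names an item, draw its size $X$, its rounding $Y$ at the current threshold $\tau$, and an independent bit $\xi$ of mean $1-\varepsilon$. The follower inserts the item only if $\xi=1$. It can implement this by observing its own variable and sampling the other conditionally, or by sampling both when $\xi=0$. The coupling ends when the leader stops or either load exceeds $C$.

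Let $I=\mathbf 1\{Y>0\}$ and $Z=\min(X/\tau,1)$. These have equal conditional means given the past. Either $X=Y\ge\tau$ and $I=Z=1$, or $(X,Y)=(\tau Z,\tau I)$. Define the *gap* as the leader's load minus the follower's.

- If the rounded model leads, the gap changes by $Y-\xi X\ge\tau(I-\xi Z)$. The jump indicator is $I$. Put $D=(1-\varepsilon)I-\xi Z$.
- If the original model leads, the gap changes by $X-\xi Y\ge\tau(Z-\xi I)$. The jump indicator is $\xi I$. Put $D=Z-\xi I/(1-\varepsilon)$.

In both cases the change is at least $\tau(\varepsilon\mathbf 1\{\text{jump}\}+D)$. Conditionally on the past, $\mathbb ED=0$ and $\mathbb ED^2\le3\Pr[\text{jump}]$.

Within one phase, the partial sums of $D$ therefore form a martingale of variance at most $3K$. By Doob's inequality and a union bound, with probability at least $1-48L/(\varepsilon^2K)=1-\varepsilon$, they stay within $\varepsilon K/4$ of zero in every phase.

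On this event the gap is never negative. In phase 0 we have $Y=X$, so the gap does not decrease. In phase $k\ge1$ it is at least
$$\varepsilon K\sigma(2^k-1)-\tfrac{\varepsilon K}{4}\sigma(2^{k+1}-1)\ge0.$$
If the leader starts at $(s,i)$, its initial gap $s\ge\sum_{u<i}\tau_u$ accounts for the first $i$ jumps in this bound.

While the gap is nonnegative, the follower earns in expectation at least $1-\varepsilon$ times the leader's reward. After the gap first becomes negative, the leader's expected future reward is at most OPT in the original model, or $V^*$ in the rounded model. This proves the first two claims. The third follows by taking $v=V^*$. ∎

Sections 3 and 4 prove the following.

**Proposition 4.** A rounded policy of value at least $V([n],x_0)-6\varepsilon V^*$ can be computed in time $(2B)^{\mathrm{poly}(T/\varepsilon)}\mathrm{poly}(N)$.

## 3. Prices

We have $\max_jr_j(0)\le V^*\le n\max_jr_j(0)$. By trying $O(\log n)$ scalings of the rewards and keeping the best resulting policy, we may assume $1/2\le V^*\le1$.

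Let $q_j(x,y)$ be the probability that $j$ jumps from $x$ to $y$. Its total jump probability at $x=(s,i)$ is $q_j(x)=\mathbb E\min(X_j/\tau_i,1)$. Define its *weight* and *gain* by
$$w_j(x)=r_j(x)+q_j(x),$$
$$g_j(S,x)=r_j(x)+\sum_yq_j(x,y)\big(V(S,y)-V(S,x)\big).$$
The gain is defined whether or not $j\in S$. Both quantities are zero at the dead state. We use three facts repeatedly:

- $|g_j(S,x)|\le w_j(x)$.
- Each item's weight is nonincreasing along a run.
- Under any policy, the expected total weight of the inserted items, measured at insertion, is at most $W:=T+1$.

In a statement about a pair $(S,x)$, the symbol $w$ without an argument denotes the weights at $x$.

Fix an optimal action, either an item or "stop", for every pair $(S,x)$. Following these actions gives a Markov chain $(S_t,x_t)$, which we call the *optimal run*.

**Lemma 5 (deletion).** For every $U$,
$$0\le V(S,x)-V(S\setminus U,x)\le w(U),\qquad |g_j(S,x)-g_j(S\setminus U,x)|\le w_j\,w(U).$$
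For disjoint $U_1,\dots,U_k$, we have $\sum_l\big(V(S,x)-V(S\setminus U_l,x)\big)\le W$.

*Proof.* Put $d(S,x)=V(S,x)-V(S\setminus U,x)\ge0$. We show by induction on $|S|$ that $d(S,x)$ is at most the expected weight that the optimal run uses from $U$. All claims follow from this.

If the optimal action is to stop, then $d(S,x)=0$. Otherwise, let $a$ be the optimal item and $x'$ the random next state. If $a\notin U$, then $d(S,x)\le\mathbb E\,d(S-a,x')$. If $a\in U$, then $V(S,x)\le w_a+(1-q_a(x))V(S-a,x)$, so
$$d(S,x)\le w_a+(1-q_a(x))\,d(S-a,x)\le w_a+\mathbb E\,d(S-a,x').\qquad∎$$

To *run a block* $U\subseteq S$, insert its items in a fixed order until one jumps or none remain, and then discard all of $U$. Let $Q(S,x,U)$ be the value of doing this and continuing optimally.

**Lemma 6 (linearization).** With $g=g(S,x)$,
$$|Q(S,x,U)-V(S\setminus U,x)-g(U)|\le2w(U)^2.$$
This holds for every order, and also if the uninserted items of $U$ are kept.

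*Proof.* Item $j\in U$ is reached with probability $p_j\ge1-w(U)$. If it jumps, the available set $S^j$ lies between $S\setminus U$ and $S$. The value is exactly
$$V(S\setminus U,x)+\sum_{j\in U}p_j\Big[r_j(x)+\sum_yq_j(x,y)\big(V(S^j,y)-V(S\setminus U,x)\big)\Big].$$
By Lemma 5 the bracket is within $w_jw(U)$ of $g_j$. Also $(1-p_j)|g_j|\le w_jw(U)$. ∎

The *price* of an arbitrary item $j$ at $(S,x)$ is
$$\pi_j=\max_\kappa\ \mathbb E\,g_j(S_\kappa,x_\kappa).$$
The maximum is over stopping rules $\kappa$ for the optimal run from $(S,x)$. Never stopping is allowed and pays zero.

**Lemma 7 (exchange).** Let $\pi$ be the prices at $(S,x)$. Suppose $U\subseteq S$ and $A\cap S=\emptyset$, and put $b=w(U)+w(A)$. Then
$$V((S\setminus U)\cup A,x)\ge V(S,x)+\pi(A)-\pi(U)-3b^2.$$

*Proof.* For each $j\in A$, fix an optimal Markov stopping rule $\kappa_j$. We define a policy that maintains a virtual pair $(S_t,x_t)$, initially $(S,x)$. At each pair it does the following.

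1. It inserts each $j\in A$ whose rule stops now. If one of them jumps to $y$, it abandons the simulation and plays optimally from $(S_t\setminus U,y)$.
2. Otherwise it takes the optimal action for $(S_t,x_t)$, with one exception. If that action is an item $j\in U$, it skips $j$ and moves the virtual pair to $(S_t-j,x_t)$.

Track the reward collected plus $V$ of the virtual pair. An ordinary optimal action leaves this quantity unchanged in expectation. Inserting $j\in A$ changes it by $g_j(S_t,x_t)$ in expectation, if a jump to $y$ is credited with $V(S_t,y)$. Skipping $j\in U$ changes it by
$$V(S_t-j,x_t)-V(S_t,x_t)=-g_j(S_t-j,x_t)\ge-g_j(S_t,x_t)-w_j^2.$$
Abandonment has probability at most $w(A)$, and its credit is too large by at most $w(U)$. The policy therefore has value at least $V(S,x)+\mathbb E\,\Xi-b^2$. Here $\Xi$ is the sum of the gains of the inserted items of $A$, minus the sum of the gains of the skipped items of $U$.

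On the unmodified optimal run, define
$$\Xi_0=\sum_{j\in A}g_j(S_{\kappa_j},x_{\kappa_j})-\sum_{j\in U}g_j(S_{t_j},x_{t_j}),$$
where $t_j$ is the time at which $j$ is inserted, and times that never occur contribute zero. Each $t_j$ is a stopping rule, so $\mathbb E\,\Xi_0\ge\pi(A)-\pi(U)$.

Couple the two runs using the same item outcomes. Then $\Xi=\Xi_0$ unless an item of $U$ jumps in the unmodified run or an item of $A$ jumps in the modified run. This has probability at most $b$. Since $|\Xi|,|\Xi_0|\le b$, we get $\mathbb E\,\Xi\ge\mathbb E\,\Xi_0-2b^2$. ∎

### A small net of prices

Set
$$\theta=\frac{\varepsilon}{600W},\qquad\alpha=\theta^2,\qquad M=\frac{2W}{\alpha^2}.$$
Fix a live state $x$. Let $\mathcal G$ consist of the zero vector and all vectors
$$\hat g_j=r_j(x')+\sum_yq_j(x',y)(\lambda(y)-v),$$
where:

- $x'=(s',i')$ is $x$ or a live state reachable from $x$;
- $v\in\{0,\alpha,\dots,1\}$;
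- $\lambda$ maps the live states with $i'+1$ jumps to $\{0,\alpha,\dots,1\}$, is nonincreasing in the load, and is zero at the dead state.

A function $\lambda$ is specified by $1/\alpha$ thresholds. Thus $|\mathcal G|\le(2B)^{\mathrm{poly}(T/\varepsilon)}$, and $\mathcal G$ can be enumerated. Every member satisfies $|\hat g_j|\le w_j$.

For any $S'$ and any such $x'$, rounding the values $V(S',\cdot)$ down to multiples of $\alpha$ gives $\hat g\in\mathcal G$ with
$$|\hat g_j-g_j(S',x')|\le\alpha w_j\quad\text{for all }j.\tag{1}$$

Writing $\vee$ for the coordinatewise maximum, define
$$\mathcal P_0=\{0\},\qquad\mathcal P_{m+1}=\{\hat g\vee h:\ \hat g\in\mathcal G,\ h\in\operatorname{conv}\mathcal P_m\}.$$
Each $\mathcal P_m$ contains $0$ and lies in $\prod_j[0,w_j]$.

**Lemma 8.** For every $S$, the price vector $\pi$ at $(S,x)$ has an approximation $\pi'\in\mathcal P_M$ with $|\pi_j-\pi'_j|\le5\alpha w_j$ for all $j$.

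*Proof.* Mark *checkpoints* on the optimal run. Time zero is a checkpoint. The next checkpoint is the first time by which, since the previous one, a jump has occurred or the inserted weight exceeds $\alpha$. A *segment* runs from a checkpoint up to, but excluding, the next one, or to the end of the run.

By Lemma 5, throughout a segment $g_j$ stays within $\alpha w_j$ of its value at the checkpoint. Until a jump occurs, the run from a checkpoint is deterministic. Each time in this jump-free segment is reached with conditional probability at least $1-\alpha$.

Given a rule $\kappa$, let $\kappa'$ stop at the first checkpoint in whose jump-free segment $\kappa$ would stop. If $\kappa'$ never stops, neither does $\kappa$. If $\kappa'$ stops, then with conditional probability at least $1-\alpha$ the two payoffs differ by at most $\alpha w_j$. They always differ by at most $2w_j$. So restricting to checkpoints loses at most $3\alpha w_j$.

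The expected number of checkpoints is at most $1+T+W/\alpha\le2W/\alpha$. By Markov's inequality, restricting further to the first $M$ checkpoints loses at most $\alpha w_j$. Rounding the gains as in (1) changes the stopping value by at most $\alpha w_j$.

Let $\pi'$ be the resulting vector of stopping values. At any checkpoint, the vector of values is the maximum of a vector in $\mathcal G$ and the expected vector at the next checkpoint, taken as zero if there is none. Backward induction gives $\pi'\in\mathcal P_M$. ∎

For a bounded Euclidean set $A$, let $\gamma(A)=\mathbb E\sup_{a\in A}\langle G,a\rangle$, where $G$ is a standard Gaussian vector. Clearly $\gamma(\operatorname{conv}A)=\gamma(A)$. We use three standard facts [Ve, Chapters 5 and 7].

- **Sudakov–Fernique.** A 1-Lipschitz map does not increase $\gamma$.
- **Gaussian concentration.** For subsets $A_1,\dots,A_k$ of the unit ball, $\gamma(\bigcup_l A_l)\le\max_l\gamma(A_l)+O(\sqrt{\log k})$.
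- **Sudakov minoration.** A $\rho$-separated subset of $A$ has at most $\exp(O(\gamma(A)^2/\rho^2))$ points.

**Lemma 9 (net).** Let $J$ be a nonempty set of positive-weight items with $w(J)\le2W/\theta^2$. In time $(2B)^{\mathrm{poly}(T/\varepsilon)}\mathrm{poly}(N)$ one can list $(2B)^{\mathrm{poly}(T/\varepsilon)}$ vectors such that each $\pi'\in\mathcal P_M$ has a listed $\hat\pi$ with $\sum_{j\in J}|\pi'_j-\hat\pi_j|\le\theta^4$.

*Proof.* Restrict all vectors to $J$, and use the Euclidean norm
$$\|z\|^2=\sum_{j\in J}\frac{z_j^2}{w_j\,w(J)}.$$
Each $\mathcal P_m$ lies in the unit ball, and $\|z\|_1\le w(J)\|z\|$ by Cauchy–Schwarz.

Each map $h\mapsto\hat g\vee h$ is 1-Lipschitz. Hence
$$\gamma(\mathcal P_{m+1})\le\gamma(\mathcal P_m)+O\big(\sqrt{\log|\mathcal G|}\big).$$
Put $\rho=\theta^6/(4MW)$. For $m\le M$, every $\rho$-separated subset of $\mathcal P_m$ therefore has size at most $|\mathcal G|^{O(M^2/\rho^2)}$.

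Let $k=\rho^{-2}$ and $\mathcal N_0=\{0\}$. Greedily choose $\mathcal N_{m+1}$ as a maximal $\rho$-separated subset of
$$\Big\{\hat g\vee\tfrac1k(h_1+\dots+h_k):\ \hat g\in\mathcal G,\ h_1,\dots,h_k\in\mathcal N_m\Big\}.$$
By induction $\mathcal N_m\subseteq\mathcal P_m$, so the size and time bounds hold.

Every point of $\operatorname{conv}\mathcal N_m$ is within $\rho$ of an average of $k$ members of $\mathcal N_m$. Indeed, averaging $k$ independent samples from the convex combination gives mean squared error at most $1/k$ (Maurey's argument). By induction, every point of $\mathcal P_m$ is within $2m\rho$ of $\mathcal N_m$. Finally, $2M\rho\,w(J)\le\theta^4$, so $\mathcal N_M$ is the required list. ∎

## 4. The algorithm

**Lemma 10 (candidate blocks).** Given $(S,x)$, in time $(2B)^{\mathrm{poly}(T/\varepsilon)}\mathrm{poly}(N)$ one can list $(2B)^{\mathrm{poly}(T/\varepsilon)}$ blocks with the following properties.

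- Each block has weight at least $\theta^3/2$, and is either a singleton or has weight at most $3\theta^2$.
- If $V(S,x)>\theta^3$, some listed block $U$ satisfies $V(S,x)-Q(S,x,U)\le300\,\theta\,w(U)$.

*Proof.* Items of weight zero have no effect now or later, so we delete them.

**Construction.** For each $\hat g\in\mathcal G$, consider the items $j\in S$ with $\hat g_j\ge-2\theta^2w_j$. Let $J_{\rm h}$ contain those of weight greater than $\theta^2$, and let $J$ contain the rest.

1. List $k_1=(B+1)W/\theta^3$ members of $J_{\rm h}$ as singletons, or all of them if there are fewer.
2. Greedily extract from $J$ disjoint groups of weight in $[\theta^2,2\theta^2]$. If $k_2=W/\theta^4$ groups are obtained, list them.
3. Otherwise $w(J)\le2W/\theta^2$. If $J\ne\emptyset$, compute the net of Lemma 9. For each $\hat\pi$ in it, list a set $U\subseteq J$ of weight in $[\theta^3/2,3\theta^2]$ such that
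$$(\hat g-\hat\pi)(U)\ge(\hat g-\hat\pi)(Z)\quad\text{for all }Z\subseteq J\text{ with }w(Z)\in[\theta^3,2\theta^2].\tag{2}$$

To implement step 3, round the weights down to multiples of $\theta^3/(2n)$. Then use the knapsack dynamic program to maximize $\hat g-\hat\pi$ over sets of rounded weight in $[\theta^3/2,2\theta^2]$. If there is no such set, list nothing.

**Analysis.** Let $g=g(S,x)$, and consider the iteration in which $\hat g$ is its rounding (1). Every $j\in J\cup J_{\rm h}$ then has $g_j\ge-3\theta^2w_j$.

Let $a_1,a_2,\dots$ be the optimal actions from $(S,x)$ as long as no jump occurs. If their total weight were below $\theta^3$, Lemma 5 would give $V(S,x)\le\theta^3$. So there is a shortest prefix $U^*=\{a_1,\dots,a_\ell\}$ of weight at least $\theta^3$.

If $a$ is optimal at $(S',x)$ and $x'$ is the next state, then
$$V(S',x)\le r_a(x)+\mathbb EV(S',x')=V(S',x)+g_a(S',x).$$
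So $a$ has nonnegative gain there. Lemma 5 now gives $g_j\ge-\theta^3w_j$ for all $j\in U^*$. Hence $U^*\subseteq J\cup J_{\rm h}$.

*Case 1: $w_{a_\ell}>\theta^2$.* If $\{a_\ell\}$ is listed, it suffices, because
$$Q(S,x,\{a_\ell\})\ge V(S\setminus\{a_1,\dots,a_{\ell-1}\},x)\ge V(S,x)-\theta^3.$$
Otherwise $k_1$ singletons were listed. Sum the last inequality of Lemma 5 over $x$ and its at most $B$ live successors. Some listed $j$ has $V(S,y)-V(S-j,y)\le\theta^3$ at all these states $y$. For this item,
$$Q(S,x,\{j\})\ge V(S,x)+g_j-\theta^3\ge V(S,x)-4\theta w_j.$$

*Case 2: $w_{a_\ell}\le\theta^2$.* Now $U^*\subseteq J$ and $w(U^*)\in[\theta^3,2\theta^2]$.

Suppose step 2 listed $k_2$ groups. By Lemma 5, one of them has $V(S,x)-V(S\setminus U,x)\le\theta^4$. It also has $g(U)\ge-6\theta^4$. Lemma 6 gives $V(S,x)-Q(S,x,U)\le15\theta^4$, which suffices.

Otherwise step 3 was executed. Let $\pi$ be the prices at $(S\setminus U^*,x)$. By (1) and Lemmas 8 and 9, some listed $\hat\pi$ satisfies
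$$|(g-\pi)(Z)-(\hat g-\hat\pi)(Z)|\le6\theta^2w(Z)+\theta^4\le19\theta^4$$
for all $Z\subseteq J$ of weight at most $3\theta^2$. By (2), its block $U$ has
$$(g-\pi)(U)\ge(g-\pi)(U^*)-38\theta^4.$$
Apply Lemma 7 to $S\setminus U^*$, deleting $U\setminus U^*$ and adding $U^*\setminus U$:
$$V(S\setminus U,x)\ge V(S\setminus U^*,x)+\pi(U^*)-\pi(U)-75\theta^4.$$
Lemma 6, applied to $U$ and to the optimal run's own use of $U^*$, gives
$$Q(S,x,U)\ge V(S\setminus U,x)+g(U)-18\theta^4,$$
$$V(S,x)\le V(S\setminus U^*,x)+g(U^*)+8\theta^4.$$
These four inequalities yield $V(S,x)-Q(S,x,U)\le139\theta^4\le278\,\theta\,w(U)$. ∎

**Proof of Proposition 4.** Let $H=4W/(\varepsilon\theta^3)$. We compute the best policy that runs at most $H$ listed blocks. Set $F_0=0$, set $F_h=0$ at the dead state, and recursively evaluate
$$F_h(S,x)=\max\Big\{0,\ \max_{U\text{ listed for }(S,x)}\mathbb E\big[\text{reward of }U+F_{h-1}(S\setminus U,x')\big]\Big\}.$$
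Each block has at most $B+2$ next states $x'$, all with the same remaining set. The recursion tree thus has $(2B)^{\mathrm{poly}(T/\varepsilon)}$ nodes. All numbers have $\mathrm{poly}(N,T/\varepsilon)$ bits, so the time bound follows.

To bound the value, consider a reference policy. It runs the block guaranteed by Lemma 10 while $V(S,x)>\theta^3$, and stops otherwise.

Running a listed block $U$ inserts expected weight at least $w(U)/2$. Hence $\mathbb E\sum w(U)\le2W$, where the sum is over the blocks run. Telescoping $V-Q$ shows that the reference policy loses at most $600\theta W+\theta^3\le2\varepsilon$.

Its expected number of blocks is at most $4W/\theta^3$. Since $V\le1$, stopping after $H$ blocks loses at most another $\varepsilon$. Therefore
$$F_H([n],x_0)\ge V([n],x_0)-3\varepsilon\ge V([n],x_0)-6\varepsilon V^*.\qquad∎$$

## 5. Proof of Theorem 1

Lemma 3 and Proposition 4 give a policy of value $(1-O(\varepsilon))\mathrm{OPT}$ that uses capacity $C$.

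**Part (b).** Take $\sigma=1$ and $B\le C+1$. Then $T=O(\varepsilon^{-3}\log^2(2C))$. (If $C<1$, take $\sigma=C$ and $B=1$.)

**Part (c).** Take $\sigma=C/\Delta$, with $\Delta\ge1$. Every load is a sum of at most $T$ input sizes and thresholds, so $B\le(N+L+1)^T$.

**Part (a).** Define the functions $r_j$ from the original distributions. Then truncate sizes at $2C$; a size that large ends the run either way. Let $u=\varepsilon\delta^2C/16$. Round $X_j$ randomly to an adjacent multiple $X'_j$ of $u$, with $\mathbb E[X'_j\mid X_j]=X_j$. This gives
$$\mathbb E(X'_j-X_j)^2\le u\,\mathbb EX_j=u\,\mathbb EX'_j.$$
Form the scheduling instance with sizes $X'_j$, capacity $(1+\delta/2)C$, and rewards
$$r'_j(s)=r_j(\max\{0,s-\delta C/2\}).$$
Call its optimum $\mathrm{OPT}'$.

A policy for either instance can be simulated in the other by conditional sampling. The simulated policy's total load is at most $4C$. The difference of the two loads is therefore a martingale of variance at most $4uC$. By Doob's inequality, with probability at least $1-\varepsilon$ it never exceeds $\delta C/2$ in absolute value.

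While the original load $s$ and the rounded load $s'$ are this close,
$$r_j(s)\le r'_j(s')\le\mathbb E\big[R_j\mathbf 1\{s+X_j\le(1+\delta)C\}\big].$$
Charging the first failure as in Lemma 3 gives $\mathrm{OPT}'\ge(1-\varepsilon)\mathrm{OPT}$. In the same way, a policy of value $v$ for the new instance yields an original policy of value at least $v-\varepsilon\,\mathrm{OPT}'$ with capacity $(1+\delta)C$.

In units of $u$, the new instance has integer sizes and capacity at most $24/(\varepsilon\delta^2)$. Applying part (b) completes the proof. ∎

**Proposition 11.** Under the randomized exponential time hypothesis, the time in Theorem 1(a) with $\delta=\varepsilon$ cannot be reduced to $2^{(1/\varepsilon)^{o(1)}}\mathrm{poly}(N)$.

*Proof.* Minimizing total weighted tardiness on one machine is strongly NP-hard [LRB]. Take an instance with polynomially bounded integer processing times $p_j\ge1$, weights $c_j\ge1$ and due dates $d_j\ge0$. Put $P=\sum p_j$ and
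$$f_j(s)=c_j\big(2P-(s+p_j-d_j)^+\big)\quad(0\le s\le P),\qquad f_j(P+1)=0.$$
The task is to maximize $\sum_jf_j(\text{start time of }j)$. Let $A=\sum_jf_j(0)$ and $\eta=1/(10nA)$.

Set $C=P$. With probability $1-\eta$, item $j$ has size $p_j$ and reward zero. For each $d\in\{0,\dots,P\}$, with probability $\eta/(P+1)$ it has size $P-d$ and reward $(P+1)(f_j(d)-f_j(d+1))/\eta$. Then $r_j(s)=f_j(s)$ at integer loads.

Every policy's value is within $n\eta A=0.1$ of the expected value of the schedule it produces when fed the outcomes $(p_j,0)$. Take $\varepsilon=\delta=1/(10(A+P))$. The extra capacity is below 1 and has no effect. A $(1-\varepsilon)$-optimal policy thus produces a schedule whose expected value is within $0.3$ of optimal. Schedule values are integers, so this schedule is optimal with probability at least $0.7$. Since $1/\varepsilon$ is polynomially bounded, the claim follows. ∎

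## 6. Proof of Theorem 2

The notation of this section is independent of Sections 2–5. We combine the signatures of [LY] with anti-concentration, which [De, DKW] also use. Centering at medians and separating large from small deviations follows the classical approach to Kolmogorov's uniform limit theorem [LC2].

Let $d_K$ denote the supremum distance between distribution functions. It is subadditive under convolution. We use three classical results about independent random variables.

- **Esseen [Es].** An interval of length $\tau$ contains $\sum X_i$ with probability $O\big((\sum_i\mathbb E\min\{(X_i-X'_i)^2/\tau^2,1\})^{-1/2}\big)$, where $X'_i$ is an independent copy of $X_i$.
- **Le Cam [LC1].** If $I_i$ is Bernoulli with mean $p_i$, then $\sum I_iA_i$ is within total variation distance $\sum p_i^2$ of the compound Poisson law $\mathrm{CP}(\nu)$ with intensity $\nu=\sum p_i\,\mathrm{law}(A_i)$.
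- **$L^1$ Berry–Esseen [CGS].** A sum of centered variables, each bounded in absolute value by $a$, can be coupled to a centered normal variable of equal variance with expected distance $O(a)$.

### Signatures

Fix an optimal set $S^*$. Choose a median $m_i$ in the support of $X_i$. Put $Y_i=X_i-m_i$ and
$$h(\tau)=\sum_{i\in S^*}\mathbb E\min\{Y_i^2/\tau^2,1\}.$$
Let $\tau_0>0$ be a lower bound on all nonzero values of $|Y_i|$, with $\tau_0=1$ in part (a). Guess the least $\tau\in\{\tau_0,2\tau_0,4\tau_0,\dots\}$ with $h(\tau)\le4/\varepsilon^2$. There are $\mathrm{poly}(N)$ possibilities.

If $\tau>\tau_0$, then $h(\tau)\ge h(\tau/2)/4>1/\varepsilon^2$. Since $\Pr[|X_i-X'_i|\ge t]\ge\frac12\Pr[|Y_i|\ge t]$, Esseen's inequality gives
$$\sup_t\Pr\big[X(S^*)\in[t,t+\tau]\big]=O(\varepsilon)\qquad\text{if }\tau>\tau_0.\tag{3}$$

Let $p_i=\Pr[|Y_i|>\varepsilon\tau]$, so $p(S^*)\le4/\varepsilon^4$. Call $i$ *heavy* if $p_i>\varepsilon^8$, and *light* otherwise. Guess the set $H$ of heavy items in $S^*$. It has at most $4\varepsilon^{-12}$ members.

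For a light item, let $Z_i$ and $A_i$ have the laws of $Y_i$ conditioned on $|Y_i|\le\varepsilon\tau$ and on $|Y_i|>\varepsilon\tau$, respectively. Take $A_i=0$ if $p_i=0$. With $I_i$ Bernoulli of mean $p_i$ and all three variables independent,
$$X_i\overset{d}{=}m_i+Z_i+I_iA_i-I_iZ_i.\tag{4}$$
Put $\nu_i=p_i\,\mathrm{law}(A_i)$ and $b_i=m_i+\mathbb EZ_i$. For heavy items, put $\nu_i=0$ and $b_i=0$. Write $\nu_S=\sum_{i\in S}\nu_i$.

Guess $O(\varepsilon^{-5})$ support points such that each complementary open interval has $\nu_{S^*}$-mass at most $\varepsilon$. These points and intervals form $k=O(\varepsilon^{-5})$ *cells*. The *signature* of a light item consists of:

- $\nu_i$ of each cell, rounded down to a multiple of $\varepsilon/(nk)$;
- $\mathbb EZ_i^2$ and $\operatorname{Var}Z_i$, rounded down to multiples of $\varepsilon^2\tau^2/n$.

Heavy items have zeros in these coordinates. Two further coordinates indicate membership in $H$, and being heavy but outside $H$. The signature of a set is the sum of its items' signatures. There are $N^{\mathrm{poly}(1/\varepsilon)}$ guesses and set signatures in total.

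**Lemma 12.** If $S$ and $S^*$ have equal signatures, then
$$d_K\big(X(S)-b(S),\ X(S^*)-b(S^*)\big)=O(\varepsilon).$$

*Proof.* Both sets have heavy part $H$. All sums below are over the light items of $S$. Equality of signatures gives
$$\sum p_i^2=O(\varepsilon^4),\qquad\sum\mathbb EZ_i^2=O(\tau^2/\varepsilon^2).$$
By Cauchy–Schwarz, $\mathbb E|\sum I_iZ_i|=O(\varepsilon\tau)$.

The variance of $\sum Z_i$ is within $\varepsilon^2\tau^2$ of the corresponding variance $v^*$ for $S^*$. Hence $\sum(Z_i-\mathbb EZ_i)$ can be coupled to $G\sim\mathcal N(0,v^*)$ with expected distance $O(\varepsilon\tau)$. We take this coupling independent of $X(H)$ and of all $I_i$ and $A_i$.

The measures $\nu_S$ and $\nu_{S^*}$ differ by $O(\varepsilon)$ on every half-line. Add mass at zero so that both have the same total mass $\lambda>0$. This leaves their compound Poisson laws unchanged. Their normalized $m$-fold convolutions are within $O(m\varepsilon/\lambda)$ in $d_K$. Averaging over $m\sim\mathrm{Poisson}(\lambda)$ and applying Le Cam's theorem gives
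$$d_K\Big(\sum I_iA_i,\ \mathrm{CP}(\nu_{S^*})\Big)=O(\varepsilon).$$

Let $\Omega=X(H)+G+\mathrm{CP}(\nu_{S^*})$, with independent summands. By (4) and Markov's inequality, for every $t$,
$$\Pr[\Omega\le t-\tau]-O(\varepsilon)\le\Pr[X(S)-b(S)\le t]\le\Pr[\Omega\le t+\tau]+O(\varepsilon).$$
The same bounds hold for $S^*$. The two distribution functions therefore agree up to a shift of $2\tau$ and an error of $O(\varepsilon)$. If $\tau>\tau_0$, (3) removes the shift. If $\tau=\tau_0$, all the $Z_i$ vanish and no shift is needed. ∎

### The algorithms

We enumerate all guesses and signatures, find one feasible set for each when one exists, and return the best.

To evaluate a set, convolve its distributions one at a time. After each step, round the distribution function down to multiples of $\varepsilon/n$. The support stays of size at most $n/\varepsilon$, and the total error in $d_K$ is at most $\varepsilon$. By summation by parts, two expected utilities differ by at most $d_K$ times the total variation of $\mu$.

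**Part (a).** Add the coordinate $\lfloor nb_i\rfloor\in[0,nC]$ to the signature. Equal signatures now imply $|b(S)-b(S^*)|\le1\le\tau$. If $\tau=\tau_0$, all the $b_i$ are integers, so $b(S)=b(S^*)$. Lemma 12 and (3) give $d_K(X(S),X(S^*))=O(\varepsilon)$.

Encode each item's signature in mixed radix, with radices large enough to prevent carries. The resulting integers are at most $C\cdot N^{\mathrm{poly}(1/\varepsilon)}$. The pseudopolynomial algorithm therefore finds a set with each achievable signature within the stated time.

**Part (b).** In an acyclic graph, dynamic programming finds a path minimizing $b(S)$ for each signature. For the signature of $S^*$ we get $b(S)\le b(S^*)$. Lemma 12 then gives
$$\Pr[X(S)\le t]\ge\Pr[X(S^*)\le t]-O(\varepsilon)\quad\text{for all }t,\tag{5}$$
which suffices for nonincreasing $\mu$.

For a general graph, use the layered acyclic graph of walks with at most $n$ edges, giving edge copies independent sizes. Every simple path is represented. Removing cycles from the returned walk makes its total size stochastically smaller.

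**Part (c).** Guess the largest profit $v$ in $S^*$ and discard items of larger profit. Round the remaining profits down to multiples of $\varepsilon v/n$, and add rounded profit to the signature. For each signature, minimize $b(S)$ by dynamic programming over the items.

The set matching $S^*$ loses at most $\varepsilon v$ in profit and satisfies (5). Return the most profitable set whose estimated overflow probability is at most $p+c\varepsilon$, for a sufficiently large absolute constant $c$. Rescaling $\varepsilon$ completes the proof. ∎
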